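\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{When and how to shield a site from a quantum walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which coupled networks admit zero transfer between two prescribed sites. Our main result is a characterization for all $4$-connected graphs: some Hermitian Hamiltonian with exactly the given couplings has zero transfer between two vertices if and only if they are joined by more than one shortest path. Real weights suffice, and the statement is false for $3$-connected graphs. We also show that if only the phases of the couplings may be chosen, then deciding whether a graph admits zero transfer between two given vertices is complete for the existential theory of the reals. For signed, oriented and mixed graphs the problem is NP-complete.
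\end{abstract}

\section{Introduction}

A quantum walk has zero transfer between two sites if a state placed at one of them is never observed at the other. Zimbor\'as \textit{et al.}~\cite{Zimboras} found this effect in even cycles, and Sett \textit{et al.}~\cite{Sett} extended it to paths of equal length glued at their ends. Chaves, Chagas and Coutinho~\cite{Chaves} proved that it occurs between antipodal vertices of any even cycle whose phases add up to $\pi$. They proposed the problem of characterizing the graphs that admit it.

Further examples are known. Coutinho and Godsil~\cite{CG} build signed ones from $1$-sums. The swift walks of Frigerio and Paris~\cite{Frigerio}, which exist under certain conditions on the first two neighbourhoods of the initial vertex, never reach its non-neighbours. Most recently, Song and Lin~\cite{Song} gave algebraic criteria for zero transfer in a given mixed graph and applied them to oriented circulants. These works either test a given Hamiltonian or construct one on graphs with a special structure. We address the question of whether a suitable Hamiltonian exists on a prescribed graph, in both of the models described in~\cite{Chaves}.

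In the first model the Hamiltonian is any Hermitian matrix whose nonzero off-diagonal entries are the edges of the graph. A shortest path that is unique has nothing to interfere with, so it rules out zero transfer. Our main result is that in a $4$-connected graph there is no other obstruction. Thus the interference around a single even cycle can be extended to the whole network, with no symmetry, at any distance, and with every coupling switched on. The connectivity assumption cannot be lowered to $3$.

In the second model all weights have absolute value $1$ and the diagonal is zero. Here we prove that the existence question is $\exists\mathbb{R}$-complete, and in particular NP-hard. So in this model no characterization can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$. To our knowledge, neither result was known.

Section~\ref{sec:ham} fixes the models and recovers the theorem on cycles, together with its converse. Section~\ref{sec:grow} shows how to add edges and vertices while preserving zero transfer. The main result is proved in Section~\ref{sec:main}, and the model with phases only is treated in Section~\ref{sec:phases}.

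\section{Hamiltonians for zero transfer}\label{sec:ham}

\subsection{Setting}

Let $G$ be a finite simple connected graph. A \emph{Hamiltonian on $G$} is a Hermitian matrix $H$ indexed by $V(G)$ such that, for $u\ne v$, we have $H_{uv}\neq0$ exactly when $uv\in E(G)$. The diagonal is unrestricted. Each such matrix is the $1$-excitation block of a qubit Hamiltonian with two-body couplings and local fields \cite[Theorem 2.1]{Chaves}. We call $H$ a \emph{phase Hamiltonian} if its diagonal is zero and its nonzero entries have absolute value $1$. There is \emph{zero transfer} between distinct vertices $a$ and $b$ if $\bra{a}\e^{\ii tH}\ket{b}=0$ for all real $t$.

We write $H\setminus S$ for $H$ without the rows and columns in $S$, and define polynomials in $x$ by
\[
\phi(H)=\det(xI-H),\qquad \psi_{uv}(H)=\bra{u}\adj(xI-H)\ket{v},\qquad \psi(H)=\psi_{ab}(H).
\]
The following criterion is standard (see \cite{CG,Song}).

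\begin{lemma}\label{lem:crit}
For $H$ of order $n$, the following are equivalent: there is zero transfer between $a$ and $b$; $\bra{a}H^k\ket{b}=0$ for $0\le k<n$; $\psi(H)=0$.
\end{lemma}
\begin{proof}
Each condition says that $\bra{a}H^k\ket{b}=0$ for all $k\geq 0$. This follows, respectively, from the exponential series, from the Cayley--Hamilton theorem, and from $\psi(H)/\phi(H)=\sum_{k\ge0}\bra{a}H^k\ket{b}x^{-k-1}$.
\end{proof}

If $P$ is a path, let $w(P)$ be the product of the entries of $H$ along it. We use the classical expansion of a cofactor (see \cite[Chapter 4]{Godsil} and \cite{CG}):
\begin{equation}\label{eq:paths}
\psi_{uv}(H)=\sum_{P}w(P)\,\phi(H\setminus P),
\end{equation}
where $P$ runs over the paths from $u$ to $v$. It has two consequences that we need. If $y$ is a leaf attached to $p$, and neither is $a$ or $b$, then
\begin{equation}\label{eq:leaf}
\psi(H)=(x-H_{yy})\,\psi(H\setminus y)-|H_{py}|^2\,\psi(H\setminus\{y,p\}).
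\end{equation}
If $a$ and $b$ are not adjacent, $M=H\setminus\{a,b\}$, and $\ket{\xi},\ket{\eta}$ are the columns $a,b$ of $H$ restricted to the other vertices, then
\begin{equation}\label{eq:inner}
\psi(H)=\phi(M)\bra{\xi}(xI-M)^{-1}\ket{\eta}.
\end{equation}

The next observation is familiar from the study of the number of distinct eigenvalues of a graph~\cite{Ahmadi}.

\begin{lemma}\label{lem:unique}
If there is only one shortest path $P$ from $a$ to $b$, then no Hamiltonian on $G$ has zero transfer between them.
\end{lemma}
\begin{proof}
If $P$ has length $d$, then $\bra{a}H^d\ket{b}=w(P)\neq0$.
\end{proof}

\subsection{A first example: cycles}

Let $G$ be a cycle, let $w_1,w_2$ be the weights of its two paths from $a$ to $b$, and let $J_1,J_2$ be the blocks of $H$ on their interiors. By \eqref{eq:paths},
\begin{equation}\label{eq:cycle}
\psi(H)=w_1\,\phi(J_2)+w_2\,\phi(J_1).
\end{equation}
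Characteristic polynomials are monic, so zero transfer occurs if and only if $w_1=-w_2$ and $\phi(J_1)=\phi(J_2)$. For a phase Hamiltonian, $\phi(J_i)$ depends only on the order of $J_i$. The condition then says that $a$ and $b$ are antipodal and that the phases around the cycle add up to $\pi$ modulo $2\pi$. This is the zero transfer result of \cite{Chaves} and its converse.

\section{Adding edges and vertices}\label{sec:grow}

Fix $G$ and two vertices $a,b$ at distance $d$. Let $\Pol_N$ be the space of real polynomials of degree less than $N$. For a subgraph $F$ of $G$ containing a shortest path from $a$ to $b$, let $\Sym(F)$ be the space of real symmetric matrices indexed by $V(F)$ whose off-diagonal entries vanish outside $E(F)$. By \eqref{eq:paths}, $\psi$ is a polynomial map
\[
\psi:\Sym(F)\longrightarrow\Pol_N,\qquad N=|V(F)|-d.
\]

\begin{definition}
A real Hamiltonian $H$ on $F$ is \emph{regular} if $\psi(H)=0$ and the derivative of this map at $H$ is surjective.
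\end{definition}

If $H$ is regular, the implicit function theorem gives a smooth family $H_f\in\Sym(F)$, defined for small $f\in\Pol_N$, with $H_0=H$ and $\psi(H_f)=f$. Regularity is modelled on the strong properties of Colin de Verdi\`ere~\cite{CdV} and Barrett \textit{et al.}~\cite{Barrett}, and our first lemma is the analogue of their supergraph lemma.

\begin{lemma}\label{lem:edges}
Let $H$ be regular on $F$, and let $F'$ be obtained by adding edges of $G$ with both ends in $V(F)$. For all small $\varepsilon\neq0$ there is a regular Hamiltonian $H^\varepsilon$ on $F'$ with weight $\varepsilon$ on the new edges, and $H^\varepsilon\to H$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
The map $\psi$ sends $\Sym(F')$ to the same space $\Pol_N$, and its derivative at $H$ is already surjective on $\Sym(F)$. By the implicit function theorem, we can solve $\psi=0$ for the old entries as smooth functions of $\varepsilon$. For small $\varepsilon$ the old weights stay nonzero and the derivative stays surjective.
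\end{proof}

Each new vertex brings a new equation. We solve these equations using two old vertices whose effects have opposite signs. For $v\ne a,b$ put
\[
\sigma_v(H)=\psi(H\setminus v)\big|_{x=0}.
\]

\begin{lemma}\label{lem:pair}
Let $H$ be regular on $F$, with $\sigma_p(H)>0>\sigma_q(H)$. Let $F'\subseteq G$ be obtained by adding two new vertices $y,z$ and the edges $py$, $qz$. Then there is a regular $H'$ on $F'$ with $\sigma_y(H')>0>\sigma_z(H')$, and such that $\sigma_v(H')$ has the sign of $\sigma_v(H)$ whenever the latter is nonzero.
\end{lemma}
\begin{proof}
Put $A=\psi(H\setminus p)$ and $B=\psi(H\setminus q)$, and fix a small real $\theta\neq0$ with $A(\theta)B(\theta)<0$. For $s>0$, $\lambda>0$, $\tau\in\mathbb{R}$ and $g\in\Pol_N$, extend $H_{sg}$ to a matrix $H'$ by
\[
H'_{py}=\sqrt{s},\qquad H'_{qz}=\sqrt{s\lambda},\qquad H'_{yy}=\theta,\qquad H'_{zz}=\tau.
\]
Using \eqref{eq:leaf} at both leaves gives $\psi(H')=s\,\Phi$, where
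\begin{align*}
\Phi={}&(x-\theta)(x-\tau)\,g-(x-\tau)\,\psi(H_{sg}\setminus p)\\
&-\lambda(x-\theta)\,\psi(H_{sg}\setminus q)+s\lambda\,\psi(H_{sg}\setminus\{p,q\})\ \in\ \Pol_{N+2}.
\end{align*}
The map $\Phi$ is smooth in $(s,g,\lambda,\tau)$, also near $s=0$. It vanishes at
\[
s=0,\qquad \tau=\theta,\qquad \lambda=-\frac{A(\theta)}{B(\theta)}>0,\qquad g=\frac{A+\lambda B}{x-\theta}\in\Pol_N .
\]
At this point its derivative with respect to $(g,\lambda,\tau)$ is
\[
(\dot g,\dot\lambda,\dot\tau)\longmapsto (x-\theta)^2\,\dot g-\dot\lambda\,(x-\theta)B+\dot\tau\,\lambda B .
\]
If the right side is zero, then evaluating at $\theta$ gives $\dot\tau=0$. Dividing by $x-\theta$ and evaluating again gives $\dot\lambda=0$, and then $\dot g=0$. Both spaces have dimension $N+2$, so the derivative is invertible. Hence for small $s>0$ the equation $\Phi=0$ has a nearby solution, at which this derivative is still invertible. For fixed $s>0$ the matrix $H'$ is smooth in $(g,\lambda,\tau)$, so the chain rule shows that this solution is regular.

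As $s\to0$, the matrix $H'$ tends to $H\oplus\theta I_2$, so $\sigma_v(H')\to\theta^2\sigma_v(H)$ for each old vertex $v\neq a,b$. Finally, \eqref{eq:leaf} and $\psi(H')=0$ give
\[
(x-\theta)^2\,\psi(H'\setminus y)=s\,(x-\theta)\,\psi(H'\setminus\{y,p\})=s\,\psi(H'\setminus p).
\]
Thus $\sigma_y(H')$ has the sign of $\sigma_p(H')$. Likewise $\sigma_z(H')$ has the sign of $\sigma_q(H')$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $H$ be regular on $F$, with $\sigma_p(H)>0>\sigma_q(H)$. If $F'\subseteq G$ is obtained by adding one new vertex $y$ and the edges $py$, $qy$, then there is a regular Hamiltonian on $F'$.
\end{lemma}
\begin{proof}
Extend $H_{sg}$ by $H'_{py}=\sqrt{s}$, $H'_{qy}=\lambda\sqrt{s}$ and $H'_{yy}=0$. Expanding along the row and column of $y$ shows that $\psi(H')$ is $x\,\psi(H_{sg})$ plus a quadratic form in the two new weights. Its square terms are given by \eqref{eq:leaf}. So $\psi(H')=s\,\Phi$, where
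\[
\Phi=xg-\psi(H_{sg}\setminus p)-\lambda\,Q(H_{sg})-\lambda^2\,\psi(H_{sg}\setminus q)
\]
and $Q:\Sym(F)\to\Pol_{N+1}$ is a polynomial map. At $s=0$ we have $\Phi=xg-h(\lambda,x)$, where $h(\lambda,0)$ is a quadratic in $\lambda$ with constant term $\sigma_p(H)>0$ and leading coefficient $\sigma_q(H)<0$. This quadratic has a simple real root $\lambda_0\ne0$, and $\Phi$ vanishes at $s=0$, $\lambda=\lambda_0$, $g=h(\lambda_0,x)/x$. The derivative there is
\[
(\dot g,\dot\lambda)\longmapsto x\,\dot g-\dot\lambda\,\partial_\lambda h(\lambda_0,x).
\]
It is an isomorphism onto $\Pol_{N+1}$, because $\partial_\lambda h(\lambda_0,0)\neq0$. We conclude as in Lemma~\ref{lem:pair}.
\end{proof}

\section{Quantum walk on a 4-connected graph}\label{sec:main}

\subsection{Setting}

Suppose there are two shortest paths from $a$ to $b$. Follow them until they first separate, then until they next meet, and from there on keep only one of them. We obtain a subgraph $F_0$, which we call a \emph{frame}. It consists of two \emph{tails}
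\[
a=a_0,a_1,\dots,a_{k_0}\qquad\text{and}\qquad b=b_0,b_1,\dots,b_{\ell_0},
\]
possibly of length zero, and an even cycle on which $a_{k_0}$ and $b_{\ell_0}$ are antipodal. Let $R$ be the set of the other vertices of this cycle. It is the union of two \emph{arms} with $r\ge1$ vertices each. The vertices of $G$ not in $F_0$ are called \emph{outer}.

The property of $G$ that we shall use is the following:
\begin{equation}\label{eq:star}
\text{for all $i$, $j$ and all $z\in V(G)$, every component of $G-\{a_i,b_j,z\}$ meets $R$.}
\end{equation}
It holds if $G$ is $4$-connected, since $|R|\geq2$. It also holds for antipodal vertices of an even cycle. We assume \eqref{eq:star} until the end of the proof of Theorem~\ref{thm:general}.

The plan is to grow $G$ from the frame, two vertices at a time, by Lemma~\ref{lem:pair}. For this we must decide in advance which sign each $\sigma_v$ will have.

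\subsection{Choosing the signs}

Define a digraph $D$ on $V(G)\setminus\{a,b\}$. For distinct vertices $u,v$, there is an arc $u\to v$ in each of these cases:
\begin{itemize}
\item $v$ is outer, and $u$ is adjacent to $v$;
\item $v=a_j$, and $u$ is adjacent to some $a_i$ with $i<j$;
\item $v=b_j$, and $u$ is adjacent to some $b_i$ with $i<j$.
\end{itemize}
No arc ends in $R$. An arc into a tail vertex records a way to bypass that vertex.

\begin{lemma}\label{lem:reach}
For each $z\in V(D)$, every vertex of $D-z$ is reachable from $R\setminus\{z\}$ in $D-z$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices so reachable. Let $i$ be the least index such that $a_i$ has a neighbour in $U$, with $i=k_0$ if there is none. Define $j$ in the same way for the other tail. By the definition of $D$, every neighbour in $G$ of a vertex of $U$ lies in $U\cup\{a_i,b_j,z\}$. Since $U\supseteq R\setminus\{z\}$, condition \eqref{eq:star} implies that $U$ contains every vertex other than $a_i,b_j,z$. But $a,b\notin U\cup\{z\}$, so $a_i=a$ and $b_j=b$.
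\end{proof}

The next lemma is a variant of the two-part case of the theorem of Gy\H{o}ri and Lov\'asz on connected partitions \cite{Gyori,Lovasz}. We need the roots to be balanced as well, so we give a proof.

\begin{lemma}\label{lem:part}
There is a partition $V(D)=V_+\cup V_-\cup V_0$ with the following properties.
\begin{enumerate}
\item[(i)] $V_+$ and $V_-$ contain equally many vertices of $R$, and equally many outer vertices.
\item[(ii)] Every vertex of $V_\pm$ is reachable from $R\cap V_\pm$ by a directed path inside $V_\pm$.
\item[(iii)] $V_0$ is empty, or is a single outer vertex with a neighbour in each of $V_+$ and $V_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the number of outer vertices. Split $R$ uniformly at random into sets $R_+$ and $R_-$ of size $r$, and let $X_\pm$ be the set of vertices of $D$ that are not reachable from $R_\mp$. By Lemma~\ref{lem:reach}, each outer vertex is reachable from at least two vertices of $R$. Two given vertices of $R$ fall in the same half with probability $(r-1)/(2r-1)<1/2$. So we can fix a split for which $X_+\cup X_-$ contains at most $m/2$ outer vertices.

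Start with $V_+=X_+$ and $V_-=V(D)\setminus X_+$. Then $R_\pm\subseteq V_\pm$. Property (ii) holds because every vertex is reachable from $R$ and no arc leaves $V_-$. We claim that, as long as some arc goes from $V_+$ to $V_-$, the head of one such arc can be moved to $V_+$ without violating (ii).

For such a head $v$, let $\Delta(v)$ be the set of vertices of $V_-\setminus\{v\}$ that are not reachable from $R_-$ inside $V_-\setminus\{v\}$. Choose $v$ with $|\Delta(v)|$ least, and suppose that $\Delta(v)\neq\emptyset$. By Lemma~\ref{lem:reach}, there is an arc $u\to v'$ with $v'\in\Delta(v)$ and $u\notin\Delta(v)\cup\{v\}$. The definition of $\Delta(v)$ excludes $u\in V_-$, so $v'$ is also the head of an arc from $V_+$. Every vertex of $V_-\setminus\Delta(v)$, including $v$, is reachable from $R_-$ inside $V_-\setminus\Delta(v)$. Hence $\Delta(v')\subseteq\Delta(v)\setminus\{v'\}$, contrary to the choice of $v$. So $\Delta(v)=\emptyset$, which proves the claim.

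If we keep moving vertices until no arc goes from $V_+$ to $V_-$, we end with $V_-\subseteq X_-$. No vertex of $R$ is ever moved. The number of outer vertices in $V_+$ starts at most $m/2$, ends at least $m/2$, and grows by at most one at each move. If $m$ is even, stop when it equals $m/2$. If $m$ is odd, stop at the move that would raise it to $(m+1)/2$, and put the moving vertex in $V_0$ instead. This vertex is outer and receives arcs from both $V_+$ and $V_-$, which gives (iii).
\end{proof}

Fix such a partition, and let $\chi(v)=\pm1$ for $v\in V_\pm$.

\subsection{Zero transfer in 4-connected graphs}

A vertex lying on every path from $a$ to $b$ has $\sigma_v=0$, and so it cannot be used in Lemma~\ref{lem:pair}. The following definition keeps track of these vertices.

\begin{definition}
A \emph{stage} is a triple $(F,k,\ell)$, with $F_0\subseteq F\subseteq G-V_0$, $0\le k\le k_0$ and $0\le\ell\le\ell_0$, such that the only edges of $F$ at $a_0,\dots,a_{k-1}$ and $b_0,\dots,b_{\ell-1}$ are edges of the tails. The vertices $a_0,\dots,a_k,b_0,\dots,b_\ell$ are \emph{dormant}, and the other vertices of $F$ are \emph{active}. The stage is \emph{good} if there is a regular Hamiltonian $H$ on $F$ with $\chi(v)\sigma_v(H)>0$ for every active $v$.
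\end{definition}

\begin{lemma}\label{lem:seed}
The stage $(F_0,k_0,\ell_0)$ is good.
\end{lemma}
\begin{proof}
The active vertices are those of $R$. Choose distinct real numbers $h_p$, for $p$ in the first arm, with $\chi(p)h_p<0$. By Lemma~\ref{lem:part}(i), the first arm has as many vertices in $V_+$ as the second has in $V_-$. So the same $r$ numbers can be assigned to the vertices $q$ of the second arm with $\chi(q)h_q>0$. Let $\rho(x)=\prod_p(x-h_p)$, the product being over the first arm.

Start with diagonal blocks $J_1,J_2$ on the arms, having these entries. The partial derivatives of $\phi(J_i)$ with respect to the diagonal entries are the polynomials $-\rho/(x-h_p)$, which form a basis of $\Pol_r$. We may therefore give the edges inside the arms a small nonzero weight and adjust the diagonals slightly, so that $\phi(J_1)=\phi(J_2)=\rho$ still holds and these partial derivatives still form a basis. Give the tails weight $1$ on the edges and $0$ on the diagonal. Choose the four remaining weights so that the two paths from $a$ to $b$ have weights $w_1=-\rho(0)$ and $w_2=\rho(0)$.

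Formula \eqref{eq:cycle} also holds for the frame, so $\psi(H)=0$. In the derivative of $\psi$, the diagonal of $J_1$ yields $\Pol_r$ and the weight $w_1$ yields $\rho$. As $|V(F_0)|-d=r+1$, the matrix $H$ is regular. By \eqref{eq:paths}, for $p$ in the first arm and $q$ in the second,
\[
\psi(H\setminus p)=w_2\,\phi(J_1\setminus p),\qquad \psi(H\setminus q)=w_1\,\phi(J_2\setminus q).
\]
As the small weight tends to zero, $\sigma_p(H)\to-\rho(0)^2/h_p$ and $\sigma_q(H)\to\rho(0)^2/h_q$. These limits have the required signs.
\end{proof}

Once a part of a tail is bypassed, its vertices can be given any signs we wish.

\begin{lemma}\label{lem:wake}
Let $(F,k,\ell)$ be good, and suppose an active vertex $y$ is adjacent in $G$ to $a_i$, where $i<k$. Then $(F+ya_i,\,i,\,\ell)$ is good. The same holds for the other tail.
\end{lemma}
\begin{proof}
Let $H$ witness that $(F,k,\ell)$ is good, and put $K=H\setminus\{a_0,\dots,a_k\}$. Let $\bra{\xi}$ be row $a_k$ of $H$, restricted to the vertices of $K$. Every path from $a$ to $b$ in $F$ starts with $a_0\cdots a_k$, so \eqref{eq:paths} gives
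\begin{equation}\label{eq:tail}
\psi(H)=w(a_0\cdots a_k)\,\phi(K)\bra{\xi}(xI-K)^{-1}\ket{b}.
\end{equation}
We first show that $\psi_{yb}(K)\neq0$. Otherwise the $y$ entry of $(xI-K)^{-1}\ket{b}$ is identically zero, and deleting this entry leaves the vector $(xI-K\setminus y)^{-1}\ket{b}$. Comparing \eqref{eq:tail} with the same formula for $H\setminus y$, we see that $\psi(H)=0$ then implies $\psi(H\setminus y)=0$. This contradicts $\sigma_y(H)\ne0$.

Adding a small multiple of $I$ to $H$ translates the variable $x$, and it preserves regularity and the signs at the active vertices. So we may assume that $c=\psi_{yb}(K)|_{x=0}$ is nonzero.

By \eqref{eq:paths}, the diagonal entries at $a_0,\dots,a_k$ affect neither the map $\psi$ on $\Sym(F)$ nor $\sigma_v$ for active $v$. We may thus reset the diagonal entry at $a_j$ to $-\chi(a_j)L$ for $i<j\le k$, where $L>0$ is large. Having done so, let $H^\varepsilon$ be the Hamiltonian on $F+ya_i$ given by Lemma~\ref{lem:edges}.

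Let $i<j\le k$. In $F+ya_i$, every path from $a$ to $b$ that avoids $a_j$ starts with $a_0\cdots a_i\,y$. Hence
\[
\lim_{\varepsilon\to0}\frac{\sigma_{a_j}(H^\varepsilon)}{\varepsilon}
=w(a_0\cdots a_i)\;\psi_{yb}\big(H\setminus\{a_0,\dots,a_i,a_j\}\big)\Big|_{x=0}.
\]
The cofactor on the right is affine in each of the entries $\chi(a_h)L$ of $-H$, for $i<h\le k$ and $h\neq j$, and the coefficient of their product is $c$. So it equals
\[
L^{k-i-1}\Big(c\,\chi(a_j)\prod_{h=i+1}^{k}\chi(a_h)+O(1/L)\Big).
\]
For $L$ large, the limit therefore has the sign $\chi(a_j)$ times a sign that does not depend on $j$. Fix such an $L$, and take $\varepsilon$ small and of that sign. Then $\chi(a_j)\sigma_{a_j}(H^\varepsilon)>0$ for $i<j\le k$. The signs at the vertices that were already active persist by continuity. The other tail is symmetric, since $\psi_{ab}=\psi_{ba}$ for real matrices.
\end{proof}

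We can now put the pieces together.

\begin{theorem}\label{thm:general}
Suppose that $a$ and $b$ are joined by a frame satisfying \eqref{eq:star}. Then there is a real Hamiltonian on $G$ with zero transfer between $a$ and $b$.
\end{theorem}
\begin{proof}
Start from the good stage of Lemma~\ref{lem:seed}, and perform the following operations for as long as possible.
\begin{enumerate}
\item[(1)] Apply Lemma~\ref{lem:wake} to either tail.
\item[(2)] If outer vertices $y\in V_+$ and $z\in V_-$, not yet in $F$, have active neighbours $p\in V_+$ and $q\in V_-$ respectively, add them by Lemma~\ref{lem:pair}.
\end{enumerate}
Both operations turn a good stage into a good stage with more edges, so the process ends. At all times $F$ contains equally many outer vertices of $V_+$ and of $V_-$.

Consider the last stage. Since (1) is not possible, no arc of $D$ goes from an active vertex to a dormant one. Suppose that some vertex of $V_+$ is not active. By Lemma~\ref{lem:part}(ii), there is an arc $p\to y$ inside $V_+$ with $p$ active and $y$ not active. Then $y$ is not dormant, so it is an outer vertex, missing from $F$ and adjacent to $p$. By Lemma~\ref{lem:part}(i), an outer vertex of $V_-$ is missing too, and the same argument gives an arc $q\to z$ of the same kind inside $V_-$. So (2) is possible, a contradiction. By symmetry, all vertices of $V_+\cup V_-$ are active.

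If $V_0$ is not empty, add its vertex by Lemma~\ref{lem:single}, which applies by Lemma~\ref{lem:part}(iii). We now have a regular Hamiltonian on a spanning subgraph of $G$. Lemma~\ref{lem:edges} supplies the remaining edges, and Lemma~\ref{lem:crit} gives zero transfer.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
Let $a$ and $b$ be distinct vertices of a $4$-connected graph $G$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some Hamiltonian on $G$ has zero transfer between $a$ and $b$.
\item[(ii)] Some real Hamiltonian on $G$ has zero transfer between $a$ and $b$.
\item[(iii)] There are at least two shortest paths from $a$ to $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:unique} shows that (i) implies (iii), and Theorem~\ref{thm:general} shows that (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

Condition (iii) can be tested by one breadth-first search. Recall that a graph is \emph{geodetic} if any two of its vertices are joined by a unique shortest path.

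\begin{corollary}
A $4$-connected graph has a Hamiltonian with zero transfer between some pair of vertices if and only if it is not geodetic.
\end{corollary}

\subsection{A 3-connected counterexample}

\begin{theorem}
There is a $3$-connected graph with two vertices $a,b$, joined by two shortest paths, such that no Hamiltonian on it has zero transfer between $a$ and $b$.
\end{theorem}
\begin{proof}
Take the prism $C_9\,\square\,K_2$, and three equally spaced vertices $a^*,b^*,c^*$ on one of its two copies of $C_9$. Add a new $4$-cycle $a\,c\,b\,c'$, the chord $cc'$, and the edges $aa^*$, $bb^*$, $cc^*$. The prism is $3$-connected, and each new vertex has three paths to the prism that share only their first vertex. So the graph is $3$-connected. The paths $acb$ and $ac'b$ are shortest.

Suppose that $H$ has zero transfer. By \eqref{eq:inner}, $\bra{\xi}M^k\ket{\eta}=0$ for all $k$. After $a$ and $b$ are deleted, the sets $\{a^*\}$, $\{b^*\}$ and $\{c,c'\}$ are at distance at least $3$ from each other. So for $k\le2$ we may replace $\ket{\xi},\ket{\eta}$ by their restrictions $\ket{\xi_0},\ket{\eta_0}$ to $\{c,c'\}$. If $M_0$ is the block of $M$ on $\{c,c'\}$, these three equations read
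\[
\braket{\xi_0}{\eta_0}=0,\qquad \bra{\xi_0}M_0\ket{\eta_0}=0,\qquad
\bra{\xi_0}M_0^2\ket{\eta_0}+|H_{cc^*}|^2H_{ac}H_{cb}=0 .
\]
Both vectors are nonzero and lie in $\mathbb{C}^2$, so the first two equations make $\ket{\eta_0}$ an eigenvector of $M_0$. Then $\bra{\xi_0}M_0^2\ket{\eta_0}=0$, and the third equation forces an edge to have weight zero.
\end{proof}

\section{Quantum walk with phases only}\label{sec:phases}

\subsection{Setting}

We now restrict to phase Hamiltonians, and show that zero transfer can encode arbitrary vanishing sums of phases. A \emph{system} consists of a finite nonempty set $E$ and a family $\mathcal{C}$ of nonempty subsets of $E$. A solution of the system is a choice of complex numbers $z_e$ of absolute value $1$ with
\[
\sum_{e\in C}z_e=0\qquad\text{for all }C\in\mathcal{C}.
\]

\begin{lemma}\label{lem:encode}
From a system one can construct in polynomial time a connected bipartite graph $G$, with vertices $a$ and $b$, that has the following property. For every subgroup $\Gamma$ of the unit circle containing $-1$, the system has a solution in $\Gamma$ if and only if some phase Hamiltonian on $G$ with weights in $\Gamma$ has zero transfer between $a$ and $b$.
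\end{lemma}
\begin{proof}
Let $Y$ consist of a vertex $y_0$ and a vertex $y_{ef}$ for each $2$-subset $\{e,f\}$ of $E$. Let $Y'$ consist of a vertex $y'_0$ and a vertex $y'_C$ for each $C\in\mathcal{C}$. Regard the elements of $E$ as vertices too. Join $y_0$ and $y_0'$ to all of $E$, join $y_{ef}$ to $e$ and $f$, and join $y_C'$ to the elements of $C$. Call the following pairs in $Y\times Y'$ \emph{tested}: all $(y_0,y'_C)$, all $(y_{ef},y'_0)$, and those $(y_{ef},y'_C)$ with $e,f\in C$. For each untested pair $(y,y')$ and each common neighbour $e\in E$ of $y$ and $y'$, add an extra vertex adjacent to $y$ and $y'$ only. Let $Z$ consist of $E$ and the extra vertices.

Next, join a new vertex $a$ to all of $Y$, and a new vertex $b$ to all of $Y'$. Number the pairs in $Y\times Y'$ by $k=1,2,\dots,|Y||Y'|$. For each $k$ and each $v\in Y\cup Y'$ that is not in the $k$th pair, join $v$ to the centre of a new star $K_{1,k}$. The resulting graph $G$ is connected, bipartite and of polynomial size.

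For a phase Hamiltonian $H$ on $G$, put
\[
\gamma(y,y')=\sum_{v\in Z}H_{yv}H_{vy'},\qquad (y,y')\in Y\times Y'.
\]
We claim that $H$ has zero transfer if and only if all these numbers vanish. Let $T$ be the block of $H$ with rows $Y\cup Y'$ and columns $Z$, and let $M=H\setminus\{a,b\}$. Eliminating $Z$ and the stars by a Schur complement, we find that the block of $(xI-M)^{-1}$ on $Y\cup Y'$ is $S(x)^{-1}$, where
\[
S(x)=\Lambda(x)-\frac{1}{x}\,TT^\dagger,\qquad \Lambda_{vv}(x)=x-\sum_{k}\frac{x}{x^2-k}.
\]
Here $\Lambda$ is diagonal, and the sum runs over those $k$ for which $v$ is not in the $k$th pair. By \eqref{eq:inner}, zero transfer means that $\bra{\xi}\adj S(x)\ket{\eta}$ vanishes identically. The vectors $\ket{\xi}$ and $\ket{\eta}$ are supported on $Y$ and $Y'$ respectively, and $S_{yy'}=-\gamma(y,y')/x$. So if $\gamma$ vanishes, then $S$ is block diagonal and there is zero transfer.

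For the converse, let $(y,y')$ be the $k$th pair and let $x\to\sqrt{k}$. The entries $S_{vv}$ with $v\neq y,y'$ tend to infinity in absolute value, while all other entries converge. Each cofactor of $S$ is affine in each diagonal entry, and therefore
\[
\frac{\bra{\xi}\adj S(x)\ket{\eta}}{\prod_{v\neq y,y'}S_{vv}(x)}\ \longrightarrow\ \frac{H_{ay}\,\gamma(y,y')\,H_{y'b}}{\sqrt{k}} .
\]
Zero transfer thus forces $\gamma(y,y')=0$, and the claim is proved.

Suppose that $(z_e)$ is a solution in $\Gamma$. Set $H_{y_0e}=z_e$, give weight $1$ to the edges between $E$ and $Y'$, and give weights $1$ and $-1$ to the two edges from $y_{ef}$ to $E$. Then $\gamma$ vanishes on the tested pairs. For an untested pair, choose the weights at the extra vertex belonging to $e$ so that its term cancels the term of $e$. Give weight $1$ to all other edges. All weights lie in $\Gamma$, and there is zero transfer.

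Conversely, suppose that the weights lie in $\Gamma$ and that $\gamma$ vanishes. Put $z_e=H_{y_0e}H_{ey_0'}\in\Gamma$. For distinct $e,f\in C$, the equations $\gamma(y_{ef},y_0')=\gamma(y_{ef},y_C')=0$ give
\[
H_{ey_C'}/H_{ey_0'}=H_{fy_C'}/H_{fy_0'} .
\]
So this ratio has a constant value $\kappa_C\neq0$ on $C$, and $0=\gamma(y_0,y_C')=\kappa_C\sum_{e\in C}z_e$.
\end{proof}

\subsection{The complexity of zero transfer}

The class $\exists\mathbb{R}$ consists of the problems that reduce in polynomial time to the solvability over $\mathbb{R}$ of a system of integer polynomial equations and inequalities. It contains NP. We use the following theorem of Schaefer~\cite{Schaefer} (see also \cite{Abel}): it is $\exists\mathbb{R}$-complete to decide whether the vertices of a given graph can be mapped to the plane, not necessarily injectively, so that adjacent vertices are at distance $1$.

\begin{theorem}\label{thm:hard}
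Given a connected graph $G$ and vertices $a,b$, it is $\exists\mathbb{R}$-complete to decide whether some phase Hamiltonian on $G$ has zero transfer between $a$ and $b$. This remains true for bipartite graphs.
\end{theorem}
\begin{proof}
Take as unknowns the real and imaginary parts of the weights and of the vectors $H^k\ket{b}$, for $k<|V(G)|$. Lemma~\ref{lem:crit} then expresses the problem by polynomially many quadratic equations, so it lies in $\exists\mathbb{R}$.

For hardness, let $X$ be a graph, and let $E$ consist of both orientations of each of its edges. Let $\mathcal{C}$ consist of the pairs of opposite arcs and of the fundamental cycles of a maximal spanning forest, each traversed in one direction. The solutions of this system are exactly the families of edge vectors of maps $V(X)\to\mathbb{C}$ in which every edge has length $1$. Now apply Lemma~\ref{lem:encode}, with $\Gamma$ the whole circle.
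\end{proof}

The weights of a \emph{signed} graph are $\pm1$, those of an \emph{oriented} graph are $\pm\ii$, and those of a \emph{mixed} graph, as in \cite{Song}, are $1$ and $\pm\ii$.

\begin{corollary}
In each of these three models, it is NP-complete to decide whether a given connected graph can be weighted so that there is zero transfer between two given vertices.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:crit} gives membership in NP. Given a family of sets of size $2$ or $3$, it is NP-complete to decide whether the elements can be coloured $\pm1$ with no set monochromatic \cite[Problem SP4]{GJ}. Add a private new element to each set of size $3$. A colouring exists if and only if the resulting system has a solution in $\{\pm1\}$. Let $G$ be the graph of Lemma~\ref{lem:encode} for this system.

A solution in $\{\pm1\}$ gives a signing of $G$ with zero transfer. Conjugating by the diagonal matrix equal to $1$ on one side of the bipartition and to $\ii$ on the other turns this signing into an orientation with zero transfer, which is also a mixed graph. Conversely, zero transfer in any of the three models gives a solution $(z_e)$ in $\{\pm1,\pm\ii\}$, and then the numbers $\operatorname{Re}z_e+\operatorname{Im}z_e$ form a solution in $\{\pm1\}$.
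\end{proof}

On a cycle, the single phase $\pi$ is enough. In general, rational multiples of $\pi$ are not.

\begin{corollary}
There is a connected graph with vertices $a,b$ such that some phase Hamiltonian has zero transfer between them, but none whose weights are roots of unity does.
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm:hard}, let $X$ be the Moser spindle. It consists of the triangles $opq$, $pqu$, $op'q'$, $p'q'u'$ and the edge $uu'$, and it has a drawing with unit edges. By Lemma~\ref{lem:encode}, it suffices to show that the edge vectors of such a drawing cannot all be roots of unity. Place $o$ at $0\in\mathbb{C}$. Then $u=0$ or $u=\sqrt3\,\e^{\pm\ii\pi/6}p$, and similarly for $u'$. Since $|u-u'|=1$, both are nonzero, and $\zeta=u/u'$ satisfies $\zeta+\bar\zeta=5/3$. If $p$ and $p'$ were roots of unity, then $\zeta$ would be one too, and $5/3$ would be an algebraic integer.
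\end{proof}

\section{Conclusion}

When coupling strengths and local fields can be tuned, a $4$-connected network admits zero transfer between two sites exactly when it has two shortest paths between them. When only phases can be tuned, the existence problem on general graphs is as hard as solving real polynomial systems.

Two questions remain open in the first model. For graphs of connectivity at most $3$, Theorem~\ref{thm:general} gives a sufficient condition, but we do not have a characterization. Also, our construction is perturbative and gives no bound on the ratio between the largest and the smallest weight. It would be useful to know how small this ratio can be made.

\end{document}
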